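\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mint}{M_1^{\mathrm{int}}}

\title[The weighted Doppler transform]{A short proof of uniqueness and stability for the weighted Doppler transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holman and Stefanov proved that the weighted Doppler transform over a simple system of curves is injective if the curves and the weight are real analytic and the weight satisfies an elliptic condition. They also proved that injectivity implies a stability estimate which survives $C^3$ perturbations. We give simpler proofs of both theorems under the same hypotheses. The proof of injectivity needs no analytic microlocal calculus. It uses the leading term of Laplace's method, and Cauchy's inequalities at a point where a weighted Gaussian transform is largest.
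\end{abstract}

\maketitle

\section{Introduction}

The Doppler transform of a compactly supported covector field $f$ in $\R^n$ records the line integrals $\int f(x+t\theta)\cdot\theta\,\dd t$. It vanishes on potential fields $\dd\phi$, so it determines only the solenoidal part of $f$, see \cite{Sh}. A weight may remove this ambiguity. In the plane, for instance, inserting the attenuation factor
\[
w(x,\theta)=\exp\Big(-\int_{-\infty}^0\sigma(x+s\theta)\,\dd s\Big)
\]
makes all of $f$ recoverable when $\sigma>0$ on its support \cite{KB,Na}.

Holman and Stefanov \cite{HS} replaced the lines by a family $\Gamma$ of solutions of an equation $\ddot\gamma=G(\gamma,\dot\gamma)$, and the attenuation by a general weight:
\begin{equation}\label{I}
If(\gamma)=\int w(\gamma(t),\dot\gamma(t))\,f(\gamma(t))\cdot\dot\gamma(t)\,\dd t,\qquad \gamma\in\Gamma.
\end{equation}
Under an elliptic condition on $w$, they proved a uniqueness theorem for analytic curves and weights, and a stability theorem for smooth ones. We recall the statements in section~\ref{sec2} and give simpler proofs in section~\ref{sec3}.

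The uniqueness theorem is the harder one. Its proof in \cite{HS} follows a line of work that includes \cite{BQ,SU2,FSU}. It uses a sequence of cutoffs with controlled derivatives, stationary phase for analytic symbols, and a parametrix for a system of analytic pseudodifferential operators with different phases. Analytic microlocal methods were later applied to connections and to attenuated tensor transforms in \cite{Zh,As}. The closest later argument is that of Mazzucchelli, Salo and Tzou \cite{MST}, extended to matrix weights in \cite{CJR}. It replaces the special cutoffs by Gaussian wave packets, but it still rests on Sj\"ostrand's description of the analytic wave front set by general phases and analytic symbols \cite{Sj}. See \cite{JR} for a survey. A further recent preprint on the Bolker condition and FBI transforms is \cite{HiSj}; we have not been able to compare its methods with ours.

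Our proof has two steps. First, we fix a Gaussian $e^{i\tau\varphi}$ and test $If$ against $e^{i\tau S(\gamma)}$, where $S(\gamma)$ is essentially the critical value of $\varphi$ along $\gamma$. This reproduces \emph{the same} Gaussian, times a holomorphic amplitude, whichever direction the curves have. The equations coming from different directions therefore form one matrix equation. Second, we remove the matrix amplitude by a maximum argument. At a point where a weighted Gaussian transform is largest, all its moments up to an order proportional to $\tau$ are controlled by the zeroth one, and so the amplitude can be treated as a constant. Only the boundedness of the amplitude and its inverse is used. No asymptotic series, analytic symbols or theorems on wave front sets are needed.

Gaussian transforms as a test of analyticity go back to Bros and Iagolnitzer. Critical values of complex phases and perturbed exponential weights are standard tools from \cite{Sj}, and our Proposition~\ref{pr4} is an elementary substitute for \cite[Proposition~6.2]{Sj}. Testing a ray transform with wave packets is the strategy of \cite{MST}.

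For stability we keep the outline of \cite{HS}, including their passage from fields to pairs, and shorten it in three places. The method of rotations \cite{CZ} gives the $H^1$ bound directly. An orthogonality argument replaces the recovery of the potential by integration outside the domain, which goes back to \cite{SU1}. Finally, we use only continuous dependence on the curves and the weight, so no Lipschitz estimates are required. Beyond basic facts on ODEs and Sobolev spaces, this part uses only the usual smooth pseudodifferential calculus.

\section{Main results}\label{sec2}

We work in the setting of \cite{HS}. In fixed global coordinates, $M$ and $M_1$ are smooth compact domains in $\R^n$, $n\ge2$, diffeomorphic to a ball, and $M\subset\Mint$. Analyticity refers to these coordinates. We write $a\cdot b=\sum a_jb_j$, also for complex vectors. The symbols $|\cdot|$, $\Delta$ and $\dv$ have their Euclidean meaning, and functions on $M$ are extended by zero.

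Let $G(x,\theta)\in\R^n$, $\lambda(x,\theta)>0$ and $w(x,\theta)\in\C$ be smooth on $TM_1\setminus0$, with $\lambda$ homogeneous of degree $-1$ in $\theta$. We assume that the flow of $\G$ preserves the hypersurface $\mathcal G$, where
\[
\G=\theta\cdot\partial_x+G\cdot\partial_\theta,\qquad 
\mathcal G=\{(x,\lambda(x,\theta)\theta)\}.
\]
The family $\Gamma$ consists of the maximal solutions $\gamma_{x,\theta}$ of
\[
\ddot\gamma=G(\gamma,\dot\gamma),\qquad \gamma(0)=x,\qquad \dot\gamma(0)=\lambda(x,\theta)\theta,
\]
each defined on a compact interval $[\ell_-,\ell_+]$. The boundary $\partial M_1$ is strictly convex with respect to $\Gamma$. Thus a curve through an interior point meets $\partial M_1$ only at its ends, and does so transversally. The pair $(G,\lambda)$ is a \emph{simple system} if, for each $x$ and each sign, the map
\[
\{(t,\theta);\ |\theta|=1,\ 0<\pm t\le\pm\ell_\pm\}\ni(t,\theta)\longmapsto\gamma_{x,\theta}(t)\in M_1\setminus\{x\}
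\]
is a diffeomorphism that depends smoothly on $x$.

A smooth Riemannian metric $g$ on $M_1$ fixes the $L^2$ norms. The curves are parametrized by their incoming unit vectors at $\partial M_1$, with the measure $\dd\mu=\det(g)|\langle\theta,\nu\rangle_g|\,\dd S_x\,\dd S_\theta$, where $\nu$ is the unit normal. A field in $L^2(M)$ is \emph{solenoidal} if it is orthogonal to $\dd H^1_0(M)$. Every field $f\in L^2(M)$ splits as $f=f^s+\dd\phi$, with $f^s$ solenoidal and $\phi\in H^1_0(M)$. For a pair $u=[f,\phi]$ of a field and a function, put
\[
p(x,\theta)=[w\theta,-\G w]\in\C^{n+1},\qquad
\I u(\gamma)=\int p(\gamma,\dot\gamma)\cdot u(\gamma)\,\dd t,\qquad \N=\I^*\I,
\]
the adjoint being taken over $M_1$. In particular, $If=\I[f,0]$. Spaces of pairs are written in bold, and a pair is called solenoidal if its first component is.

\begin{definition}[\cite{HS}]\label{def1}
The weight $w$ satisfies the \emph{elliptic condition} if it has no zeros on some open set $U\subset\mathcal G$ with the following property. For every $x\in M$ and $\xi\in\R^n\setminus0$, the set
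\[
U_{x,\xi}=\{\theta;\ (x,\theta)\in U,\ \xi\cdot\theta=0\}
\]
is nonempty, and no $h\in\C^n$ satisfies $(\G w/w)(x,\theta)=h\cdot\theta$ for all $\theta\in U_{x,\xi}$.
\end{definition}

For real $w$, it makes no difference to consider only real $h$. The following are Theorems~1 and~2 of \cite{HS}.

\begin{theorem}\label{thm1}
Let $(G,\lambda)$ be simple and let $w$ satisfy the elliptic condition. Suppose that $G$, $\lambda$ and $w$ are real analytic near the curve $(\gamma_{x,\theta},\dot\gamma_{x,\theta})$ for each $(x,\theta)\in U$. If $f\in L^2(M)$ and $If(\gamma_{x,\theta})=0$ for almost all $(x,\theta)\in U$, then $f=0$. In particular, $I$ is injective.
\end{theorem}

\begin{theorem}\label{thm2}
Let $(G,\lambda)$ be simple and let $w$ satisfy the elliptic condition. Then $I$ has a finite dimensional kernel in $L^2(M)$. If $I$ is injective, there are $C>0$ and a $C^3$ neighborhood of $(G,\lambda,w)$ such that the normal operator $\tilde\N$ of any triple $(\tilde G,\tilde\lambda,\tilde w)$ in that neighborhood satisfies
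\begin{equation}\label{stab}
\|f^s\|_{L^2(M)}+\|\phi\|_{L^2(M)}\le C\|\tilde\N[f,0]\|_{\mathbf H^1(M_1)}
\end{equation}
for all $f=f^s+\dd\phi\in L^2(M)$.
\end{theorem}

The perturbed triples define families of curves in the same way, but need only be of class $C^3$. Their distance to $(G,\lambda,w)$ is measured on a compact neighborhood of $\mathcal G$. Together, the theorems give uniqueness and stability near every analytic triple that satisfies the hypotheses.

\section{Proofs}\label{sec3}

We begin with the facts that the two proofs share. Over $\Mint$, the map
\[
(\gamma,t)\mapsto(x,\theta)=(\gamma(t),\dot\gamma(t)/|\dot\gamma(t)|)
\]
is a diffeomorphism. It takes $\dd\mu\,\dd t$ to $J(x,\theta)\,\dd v_g\,\dd\theta$, with $J>0$ smooth. By the Cauchy--Schwarz inequality, $\I$ is therefore $L^2$ bounded on pairs supported in a fixed compact subset of $\Mint$. Integration by parts along the curves and a density argument give
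\begin{equation}\label{gauge}
\I[\dd\psi,0]=\I[0,\psi]\qquad\text{if $\psi\in H^1$ has compact support in $\Mint$.}
\end{equation}

Let $M'\subset\Mint$ be a smooth compact neighborhood of $M$. Fix $\rho\in C_0^\infty$, supported in the interior of $M'$ and equal to $1$ near $M$. Given $f\in L^2(M)$, solve $\Delta\psi_0=\dv f$ with $\psi_0\in H_0^1(M_1)$, and set
\begin{equation}\label{split}
\psi=\rho\psi_0,\qquad f'=f-\dd\psi .
\end{equation}
Then $\dv f'=-[\Delta,\rho]\psi_0$. Using also \eqref{gauge}, we get
\begin{equation}\label{prop}
\begin{gathered}
\dv f'=0\ \text{ near }M,\qquad \|\psi\|_{H^1}+\|\dv f'\|_{L^2}\le C\|f\|_{L^2},\\
\I[f',\phi+\psi]=\I[f,\phi]\quad\text{for all }\phi\in L^2(M).
\end{gathered}
\end{equation}

The elliptic condition enters only through the next observation, which is the linear algebra behind \cite{HS} as well.

\begin{lemma}\label{span}
For $x\in M$ and $\xi\ne0$, the vectors $p(x,\theta)$, $\theta\in U_{x,\xi}$, together with $[\xi,0]$ span $\C^{n+1}$.
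\end{lemma}

\begin{proof}
Suppose that $\xi\cdot h=0$ and $p(x,\theta)\cdot[h,k]=0$ on $U_{x,\xi}$. If $k\ne0$, then $h/k$ violates the elliptic condition. So $k=0$, and $h\cdot\theta=0$ on $U_{x,\xi}$. The positive multiples of these $\theta$ fill a nonempty open subset of $\xi^\perp$. Hence $h$ is a multiple of $\xi$, and $\xi\cdot h=0$ gives $h=0$.
\end{proof}

We prove Theorem~\ref{thm2} first. A reader interested only in uniqueness can go directly to the paragraph before Lemma~\ref{laplace}.

\begin{lemma}\label{rot}
Let $A\in C^2(M'\times\R\times S^{n-1})$ vanish for $|r|\ge R$, and let
\begin{equation}\label{A}
\mathcal Au(x)=\int_{S^{n-1}}\int_\R A(x,r,\omega)\,u(x+r\omega)\,\dd r\,\dd\omega .
\end{equation}
Then $\|\mathcal Au\|_{H^1(M')}\le C_R\|A\|_{C^2}\|u\|_{L^2(\R^n)}$.
\end{lemma}

\begin{proof}
We may take $u\in C_0^\infty$. The $L^2$ bound is Minkowski's inequality. Let $V_j$ be the vector field $e_j-\omega_j\omega$ on the sphere, and let $V_j^t$ be its transpose. Since
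\[
(\partial_ju)(x+r\omega)=(\omega_j\partial_r+r^{-1}V_j)\big[u(x+r\omega)\big],
\]
integration by parts gives
\[
\partial_j\mathcal Au(x)=\int_{S^{n-1}}\mathrm{p.v.}\!\int_{-R}^R
\big(\partial_{x^j}A-\omega_j\partial_rA+r^{-1}V_j^tA\big)\,u(x+r\omega)\,\dd r\,\dd\omega .
\]
The coefficient of $u$ is $r^{-1}V_j^tA(x,0,\omega)+O(\|A\|_{C^2})$. For fixed $\omega$, the operator $u\mapsto\mathrm{p.v.}\int_{-R}^Ru(\cdot+r\omega)\,\dd r/r$ has the Fourier multiplier $2i\int_0^R\sin(r\omega\cdot\xi)\,\dd r/r$, which is bounded by an absolute constant. Apply Minkowski's inequality again.
\end{proof}

\begin{proposition}\label{pr1}
Assume the hypotheses of Theorem~\ref{thm2}.

(a) On pairs supported in $M'$, $\N$ is a classical pseudodifferential operator of order $-1$. For $x\in M$ and $\xi\neq0$, its principal symbol is injective on $\{[h,k];\ \xi\cdot h=0\}$.

(b) If $(\tilde G,\tilde\lambda,\tilde w)\to(G,\lambda,w)$ in $C^3$, then $\|\tilde\N-\N\|_{\mathbf L^2(M)\to\mathbf H^1(M')}\to0$.
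\end{proposition}

\begin{proof}
We raise the index in the first component of $\N u$, which changes its norms only by bounded factors. By the definition of $J$,
\[
\N u(x)=\int_{S^{n-1}}\int J(x,\theta)\,\overline{p(x,\lambda\theta)}\;
\big(p(\gamma_{x,\theta},\dot\gamma_{x,\theta})\cdot u(\gamma_{x,\theta})\big)\,\dd t\,\dd\theta .
\]
Following \cite{DPSU,FSU}, write $\gamma_{x,\theta}(t)=x+r\omega$, where
\[
m=\int_0^1\dot\gamma_{x,\theta}(st)\,\dd s,\qquad r=t|m|,\qquad \omega=m/|m| .
\]
At $t=0$ we have $\omega=\theta$ and $\partial_tr=\lambda$. This and simplicity show that $(t,\theta)\mapsto(r,\omega)$ is a diffeomorphism onto $\{(r,\omega);\ x+r\omega\in M_1\}$. Change variables and insert the factor $\chi(x+r\omega)$, where $\chi\in C_0^\infty(\Mint)$ equals $1$ near $M'$. Then $\N$ takes the form \eqref{A} with a smooth matrix $A$, and
\[
A(x,0,\omega)=\lambda^{-1}J\,\bar p\,p^T,\qquad p=p(x,\lambda\omega),\quad x\in M'.
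\]

(a) The full symbol of \eqref{A} is $\int\check A(x,\omega\cdot\xi,\omega)\,\dd\omega$, where $\check A(x,\varrho,\omega)=\int e^{ir\varrho}A\,\dd r$ is a Schwartz function of $\varrho$. Using $\omega\cdot\xi$ as a coordinate on the sphere and Taylor's formula, we see that this is a classical symbol of order $-1$ with principal part $2\pi\int A(x,0,\omega)\delta(\omega\cdot\xi)\,\dd\omega$; compare \cite[section~4]{FSU}. Its quadratic form on $v\in\C^{n+1}$ is
\[
2\pi\int_{S^{n-1}}\lambda^{-1}J\,|p(x,\lambda\omega)\cdot v|^2\,\delta(\omega\cdot\xi)\,\dd\omega .
\]
If this vanishes, then $p(x,\theta)\cdot v=0$ on $U_{x,\xi}$. Lemma~\ref{span} now gives the claim.

(b) By the standard dependence theorems for ODEs, the flow is $C^3$ and varies continuously in $C^3$ with $(G,\lambda)\in C^3$. The same holds for $m$ and, by transversality, for the entry and exit data of the curves through $M'$. Embeddings of compact manifolds are stable under $C^1$ perturbations. So for $x\in M'$ the change of variables persists over $\supp\chi$, and its inverse also varies continuously in $C^3$. The matrix $A$ contains at most one derivative of these maps (in the two Jacobians) and of $w$ (in $p$). Hence $\tilde A\to A$ in $C^2$, and we apply Lemma~\ref{rot} to $\tilde A-A$.
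\end{proof}

The injectivity in (a) is an open condition. For the rest of the proof of Theorem~\ref{thm2}, we take $M'$ so small that it holds over $M'$.

\begin{proposition}\label{pr2}
There is a compact operator $\mathcal K$ on $\mathbf L^2(M)$, with values in an $L^2$ space, such that every solenoidal pair $u=[f,\phi]\in\mathbf L^2(M)$ satisfies
\begin{equation}\label{apriori}
\|u\|_{\mathbf L^2(M)}\le C\big(\|\N u\|_{\mathbf H^1(M')}+\|\mathcal Ku\|\big).
\end{equation}
If $\N u=0$ in $M'$, then $\phi\in H_0^1(M)$.
\end{proposition}

\begin{proof}
The system $v=[h,k]\mapsto(\N v,\dv h)$ has an injective principal symbol over $M'$, so it has a left parametrix \cite[section~18.1]{Ho}. That is, for $v$ supported in $\supp\rho$,
\[
v=Q_1\N v+Q_{-1}\dv h+Q_{-\infty}v,
\]
where $Q_j$ is a pseudodifferential operator of order $j$ whose kernel is supported in the interior of $M'\times M'$. Apply this to $v=[f',\phi+\psi]$, with $f'$ and $\psi$ as in \eqref{split}. By \eqref{prop},
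\begin{equation}\label{par}
v=Q_1\N u+Ku,
\end{equation}
where $K$ is bounded from $\mathbf L^2(M)$ to $\mathbf H^1$. Thus $\mathcal Ku=(Ku,\psi)$ is compact with values in $L^2$, and $\|v\|$ is bounded by the right side of \eqref{apriori}. So is $\|\phi\|\le\|v\|+\|\psi\|$. Here and below, unmarked norms are $L^2$ norms.

It remains to bound $f$. Outside $M$ we have $\dd\psi=-f'$. Hence the restriction of $\psi$ to $\R^n\setminus M$ has an extension $\psi_1$ with $\|\psi_1\|_{H^1(\R^n)}\le C(\|v\|+\|\psi\|)$. Since $\psi-\psi_1\in H^1_0(M)$ and $f$ is solenoidal,
\[
\|f\|\le\|f-\dd(\psi-\psi_1)\|_{L^2(M)}=\|f'+\dd\psi_1\|_{L^2(M)}\le C(\|v\|+\|\psi\|).
\]
This proves \eqref{apriori}. If $\N u=0$ in $M'$, then \eqref{par} gives $\phi+\psi\in H^1(\R^n)$. So $\phi\in H^1(\R^n)$, and it is supported in $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $u_j$ be solenoidal pairs of norm one with $\N u_j\to0$ in $\mathbf H^1(M')$. Along a subsequence $\mathcal Ku_j$ converges, and then $u_j$ converges by \eqref{apriori}. It follows that the space $Z$ of solenoidal pairs with $\N u=0$ in $M'$ is finite dimensional. It also follows that, if $Z=0$, then
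\begin{equation}\label{pair}
\|u\|_{\mathbf L^2(M)}\le C\|\N u\|_{\mathbf H^1(M')}\qquad\text{for all solenoidal pairs }u.
\end{equation}
By \eqref{gauge}, the map $f\mapsto[f^s,\phi]$ embeds $\ker I$ in $Z$. This proves the first assertion.

Suppose that $I$ is injective and $u=[f,\phi]\in Z$. Then $\|\I u\|^2=(\N u,u)=0$, and $\phi\in H^1_0(M)$ by Proposition~\ref{pr2}. Hence $I(f+\dd\phi)=\I u=0$, so $f+\dd\phi=0$. The two terms are orthogonal, so $u=0$, and \eqref{pair} holds. By Proposition~\ref{pr1}(b), it also holds for $\tilde\N$, with $2C$ in place of $C$, throughout a $C^3$ neighborhood of $(G,\lambda,w)$. Finally, $\tilde\N[f^s,\phi]=\tilde\N[f,0]$ by \eqref{gauge} for the perturbed triple. This gives \eqref{stab}.
\end{proof}

We turn to Theorem~\ref{thm1}. From now on $\tau$ is a large parameter, and $c,C$ denote positive constants independent of $\tau$, which may change from line to line. We need Laplace's method only in the following crude form.

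\begin{lemma}\label{laplace}
Let $\Phi(\mu,s)$ and $a(\mu,s)$ be holomorphic near $0\in\C^k\times\C^d$, with $\Phi(0,0)=0$ and $\im\Phi(0,s)\ge c|s|^2$ for small real $s$. Fix a sufficiently small $\eps>0$ and put
\[
L=\int_{s\in\R^d,\ |s|<\eps}e^{i\tau\Phi(\mu,s)}a(\mu,s)\,\dd s.
\]
The following hold uniformly for $\mu$ near $0$.

(a) If $\Phi_s(0,0)\ne0$, then $L=O(e^{-c\tau})$.

(b) If $\Phi_s(\mu,s(\mu))=0$ for a holomorphic function $s(\mu)$ with $s(0)=0$, then
\[
L=\tau^{-d/2}e^{i\tau\Phi(\mu,s(\mu))}\,b(\mu,\tau)+O(e^{-c\tau}).
\]
Here $b$ is holomorphic in $\mu$, and $b\to c_0\,a(0,0)$ as $(\mu,1/\tau)\to0$, with a scalar $c_0\ne0$.
\end{lemma}

\begin{proof}
Let $F=e^{i\tau\Phi}a$. For small $\eta\in\C^d$, the divergence theorem gives
\[
\int_{|s|<\eps}\big(F(s+\eta)-F(s)\big)\,\dd s=\int_0^1\!\!\int_{|s|=\eps}\frac{\eta\cdot s}{\eps}\,F(s+t\eta)\,\dd S\,\dd t .
\]
Once $\eps$ is fixed, $\im\Phi$ has a positive lower bound on the right side for all small $\mu$ and $\eta$. So we may shift $s$ by $\eta$ at the cost of $O(e^{-c\tau})$.

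(a) The vector $v=\Phi_s(0,0)$ is real, because $\im\Phi(0,\cdot)$ has a minimum at $0$. If $\eps$ is small, then $\im\Phi(0,s+i\delta v)\ge\delta|v|^2/2-C\delta^2$ for $|s|\le\eps$ and small $\delta>0$. Take $\eta=i\delta v$ with $\delta$ so small that this bound is positive. Positivity persists for small $\mu$.

(b) Take $\eta=s(\mu)$. The function $\Psi(\mu,s)=\Phi(\mu,s(\mu)+s)-\Phi(\mu,s(\mu))$ vanishes to second order at $s=0$. Hence $\Psi(\mu,s)=\Phi(0,s)+O(|\mu||s|^2)$, and $\im\Psi\ge c|s|^2$ for real $|s|<\eps$ and small $\mu$. Put
\[
b=\tau^{d/2}\int_{|s|<\eps}e^{i\tau\Psi(\mu,s)}a(\mu,s(\mu)+s)\,\dd s .
\]
Rescale $s$ by $\tau^{-1/2}$ and use dominated convergence. The constant $c_0$ is the nonzero Gaussian integral $\int e^{i\Phi_{ss}(0,0)s\cdot s/2}\,\dd s$.
\end{proof}

Fix a point of $M$, translate it to the origin, and fix a unit vector $\xi\in\R^n$. For $\zeta\in\C^n$, set
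\[
\varphi_\zeta(y)=\xi\cdot y-i\zeta\cdot y+\tfrac i2\,y\cdot y,\qquad
E_\zeta(y)=e^{i\tau\varphi_\zeta(y)}=e^{\tau(i\xi\cdot y+\zeta\cdot y-y\cdot y/2)} .
\]
A function of $(\zeta,\tau)$ is \emph{negligible} if it is $O(e^{-c\tau})$ uniformly for $\zeta$ in some neighborhood of $0$. For example, $E_\zeta(y)$ is negligible uniformly for real $|y|\ge r$, for any fixed $r>0$.

Let $u\in L^1(\R^n;\C^{n+1})$. We say that a vector $b_0\in\C^{n+1}$ \emph{annihilates} $u$ if there is an amplitude $b(y,\zeta,\tau)\in\C^{n+1}$ with the following properties. It is holomorphic in $y$ in a fixed neighborhood of $0\in\C^n$, it tends to $b_0$ as $(y,\zeta,1/\tau)\to0$, and
\begin{equation}\label{ann}
\int_{|y|<r}E_\zeta\,b\cdot u\,\dd y\quad\text{is negligible for every small }r>0.
\end{equation}

\begin{proposition}\label{pr3}
Assume the hypotheses of Theorem~\ref{thm1} on $G$, $\lambda$ and $w$. Let $u\in\mathbf L^2$ have compact support in $\Mint$, and suppose that $\I u(\gamma_{x,\theta})=0$ for almost all $(x,\theta)\in U$. Then $p(0,\theta_0)$ annihilates $u$ for every $\theta_0\in U_{0,\xi}$.
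\end{proposition}

\begin{proof}
Parametrize the curves near $\gamma_0=\gamma_{0,\theta_0}$ by
\[
\gamma_q=\gamma_{z,\theta_0+\omega},\qquad q=(z,\omega)\in\theta_0^\perp\times\theta_0^\perp .
\]
Note that $\xi\in\theta_0^\perp$ and $\lambda(0,\theta_0)=1$. Let $\omega'$ be the component of $\omega$ orthogonal to $\xi$; it is absent if $n=2$. Choose $t_-<0<t_+$ in the interior of the domain of $\gamma_0$ so that, for small $q$, the curve $\gamma_q$ meets $\supp u$ only when $t_-<t<t_+$. By simplicity $\gamma_0$ has no self-intersections. So for small $\delta$ the map
\begin{equation}\label{tube}
(q,t)\longmapsto(\gamma_q(t),\dot\gamma_q(t)),\qquad |q|\le\delta,\quad t_-\le t\le t_+,
\end{equation}
is an analytic diffeomorphism onto a tube in $\mathcal G$. Moreover, $\I u(\gamma_q)=0$ for almost all $|q|\le\delta$, because $U$ is open.

We first construct the test function. At $(q,\zeta)=0$, the function $k(t)=\varphi_\zeta(\gamma_q(t))$ satisfies
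\[
k'(0)=0,\qquad \kappa:=k''(0)=\xi\cdot\ddot\gamma_0(0)+i|\theta_0|^2,\qquad\im\kappa>0 .
\]
For small complex $(q,\zeta)$, it therefore has a unique complex critical point $t_c$ near $0$, holomorphic in $(q,\zeta)$. Define
\[
S_\zeta(q)=\varphi_\zeta(\gamma_q(t_c))+i\,\omega'\cdot\omega' .
\]
For $\zeta=0$ we have $k(0)=\xi\cdot z+\frac i2z\cdot z$. Since $z\cdot\theta_0=0$, we also have $k'(0)=\xi\cdot\omega+O(|q|^2)$. Hence
\begin{equation}\label{S}
S_0(q)=\xi\cdot z+\frac i2\,z\cdot z-\frac{(\xi\cdot\omega)^2}{2\kappa}+i\,\omega'\cdot\omega'+O(|q|^3).
\end{equation}
As $\im(-1/\kappa)>0$, after decreasing $\delta$ we obtain
\begin{equation}\label{pos}
\im S_\zeta(q)\ge c|q|^2-C|\zeta|\qquad\text{for real }|q|\le\delta\text{ and small }\zeta.
\end{equation}
Integrate $\I u(\gamma_q)=0$ against $e^{i\tau S_\zeta(q)}$ and change variables by \eqref{tube}. This gives
\begin{equation}\label{K}
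\int K_\zeta(y)\cdot u(y)\,\dd y=0,
\end{equation}
where $K_\zeta(y)$ is the integral of $e^{i\tau S_\zeta(q)}p$ over the fiber of the tube above $y$, with respect to a positive analytic density.

We now examine $K_\zeta(y)$ for $y$ near a point $y_0\in\supp u\cup\{0\}$. If $y_0$ is not on $\gamma_0$, then $|q|$ is bounded below on the fibers, and $K_\zeta$ is negligible near $y_0$ by \eqref{pos}. So let $y_0=\gamma_0(t_0)$ and $\theta_1=\dot\gamma_0(t_0)$. Parametrize the directions near $\theta_1$ as $\theta_1+s$, with $s\in\theta_1^\perp$. Then $q=q(y,s)$ and $t=t(y,s)$ are analytic. Outside a small ball $|s|<\eps$, the quantity $|q|$ is again bounded below on the fibers. Thus, for $y$ near $y_0$ and up to a negligible term,
\[
K_\zeta(y)=\int_{|s|<\eps}e^{i\tau\Phi}a(y,s)\,\dd s,\qquad \Phi=S_\zeta(q(y,s)).
\]
Here $a$ is analytic and is a positive multiple of $p$. We apply Lemma~\ref{laplace} with $\mu=(y-y_0,\zeta)$.

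Suppose first that $t_0\ne0$. We have $z(y_0,s)=\gamma_{y_0,\theta_1+s}(-t(y_0,s))$. By simplicity at $y_0$, the map $s\mapsto z(y_0,s)$ is an immersion, and so a local diffeomorphism into $\theta_0^\perp$. At $\mu=0$, \eqref{pos} therefore gives $\im\Phi\ge c|s|^2$, and \eqref{S} gives $\Phi_s=\xi\cdot\partial_sz\ne0$ at $s=0$. By Lemma~\ref{laplace}(a), $K_\zeta$ is negligible near $y_0$.

Suppose next that $t_0=0$. Then $y_0=0$ and $q(0,s)=(0,s)$, so again $\im\Phi\ge c|s|^2$ at $\mu=0$. Consider the $n-1$ equations
\[
\nabla\varphi_\zeta(y)\cdot(\theta_0+s)=0,\qquad \omega'(y,s)=0 .
\]
At $\mu=0$ they read $\xi\cdot s=0$, $s'=0$, so they have a holomorphic solution $s(\mu)$ with $s(0)=0$. Take $q=q(y,s)$ in the definition of $k$, and write $t=t(y,s)$. Then
\[
k(t)=\varphi_\zeta(y),\qquad k'(t)=\lambda\,\nabla\varphi_\zeta(y)\cdot(\theta_0+s)=O(|s-s(\mu)|).
\]
Since $k''$ is close to $\kappa\neq0$, it follows that $k(t_c)-k(t)=O(|s-s(\mu)|^2)$. The term $\omega'\cdot\omega'$ is of the same order. Therefore
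\[
\Phi=\varphi_\zeta(y)+O(|s-s(\mu)|^2).
\]
In other words, $s(\mu)$ is a critical point of $\Phi$, and the critical value is exactly $\varphi_\zeta(y)$. By Lemma~\ref{laplace}(b), near $y=0$ and up to a negligible term,
\[
K_\zeta=c_1\tau^{-(n-1)/2}E_\zeta\,b,
\]
where $c_1\ne0$ and $b$ is a holomorphic amplitude tending to $p(0,\theta_0)$.

Finally, for any small $r>0$, compactness shows that $K_\zeta$ is uniformly negligible on $\supp u\cap\{|y|\ge r\}$. Hence \eqref{K} implies \eqref{ann}.
\end{proof}

The next proposition is the maximum argument. It does not involve the curves.

\begin{proposition}\label{pr4}
If the vectors that annihilate $u\in L^1(\R^n;\C^{n+1})$ span $\C^{n+1}$, then $\int E_\zeta u\,\dd y$ is negligible.
\end{proposition}

\begin{proof}
Choose a basis of annihilating vectors, and use their amplitudes as the rows of a matrix $B$. For some $R>0$, all small $\zeta$ and all large $\tau$, the matrices $B$ and $B^{-1}$ are holomorphic and uniformly bounded in the polydisc $|y_j|<R$. Put $D=2n/R$, and fix $r\le1/(4D)$ so small that $\int_{|y|<r}E_\zeta Bu\,\dd y$ is negligible.

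The function $F(\zeta)=\int_{|y|<r}E_\zeta u\,\dd y$ is entire, and $|E_\zeta(y)|\le e^{\tau|\zeta|^2/2}$ for real $y$. Hence, for each $\tau$, the maximum
\[
m=\max_{\zeta\in\C^n}|F(\zeta)|\,e^{-\tau|\zeta|^2}
\]
is attained at some point $\zeta_*$, and $m\le Ce^{-\tau|\zeta_*|^2/2}$. It suffices to prove that $m=O(e^{-c\tau})$, since then $F$ is negligible, and so is the integral over $|y|\ge r$. If $|\zeta_*|$ exceeds a fixed small constant, this bound is already known. We may thus assume that $y_*:=2\bar\zeta_*$ satisfies $|y_*|<r$ and that, with $B$ evaluated at $\zeta=\zeta_*$,
\begin{equation}\label{small}
\int_{|y|<r}E_{\zeta_*}Bu\,\dd y=O(e^{-c\tau}).
\end{equation}

By maximality, $|F(\zeta_*+\eta)|\le|F(\zeta_*)|\,e^{\tau\re(y_*\cdot\eta)+\tau|\eta|^2}$ for all $\eta\in\C^n$. This says that
\[
\Big|\int_{|y|<r}e^{\tau\eta\cdot(y-y_*)}E_{\zeta_*}u\,\dd y\Big|\le|F(\zeta_*)|\,e^{\tau|\eta|^2}.
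\]
Let $|\beta|=k\ge1$, and apply Cauchy's inequality for $\partial_\eta^\beta$ at $\eta=0$ on the polydisc $|\eta_j|\le\sqrt{k/\tau}$. Since $\beta!\le k^k$, we get the moment bound
\begin{equation}\label{mom}
\Big|\int_{|y|<r}(y-y_*)^\beta E_{\zeta_*}u\,\dd y\Big|\le\big(e^n\sqrt{k/\tau}\,\big)^k\,|F(\zeta_*)| .
\end{equation}

Expand $B=\sum B_\beta(y-y_*)^\beta$, and let $N$ be the integer part of $\tau/(2De^n)^2$. Cauchy's inequality gives $\sum_{|\beta|=k}|B_\beta|\le CD^k$. Since $|y-y_*|\le 2r\le1/(2D)$ for $|y|<r$, the terms of degree greater than $N$ add up to $O(2^{-N})$ there. For the terms of degrees $1$ to $N$ we use \eqref{mom}. In that range $De^n\sqrt{k/\tau}\le1/2$, so
\[
\sum_{k=1}^N\big(De^n\sqrt{k/\tau}\,\big)^k\le De^n\tau^{-1/2}\sum_{k\ge1}\sqrt k\;2^{1-k}=O(\tau^{-1/2}).
\]
Inserting the expansion in \eqref{small}, we find
\[
|B(y_*)F(\zeta_*)|\le C\tau^{-1/2}|F(\zeta_*)|+C2^{-N}e^{\tau|\zeta_*|^2/2}+Ce^{-c\tau}.
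\]
As $B(y_*)^{-1}$ is bounded, the first term on the right is absorbed for large $\tau$. Multiplying by $e^{-\tau|\zeta_*|^2}$ gives $m\le C2^{-N}+Ce^{-c\tau}=O(e^{-c\tau})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $u=[f',\psi]$ be given by \eqref{split}. By \eqref{prop}, $\I u=If$. Fix a point of $M$, taken as the origin, and a unit vector $\xi$. By Proposition~\ref{pr3}, the vectors $p(0,\theta)$, $\theta\in U_{0,\xi}$, annihilate $u$.

So does $[\xi,0]$. Indeed, let $r$ be small and let $\chi\in C_0^\infty(\{|y|<r\})$ equal $1$ near $0$. Since $\dv f'=0$ near $0$, we have $\int f'\cdot\nabla(\chi E_\zeta)\,\dd y=0$. This gives \eqref{ann} with $b=[\nabla\varphi_\zeta,0]$.

By Lemma~\ref{span} and Proposition~\ref{pr4}, the integrals $\int E_\zeta f'\,\dd y$ and $\int E_\zeta\psi\,\dd y$ are negligible. Cauchy's inequality then shows that
\[
\int E_\zeta\,\dd\psi\,\dd y=\big(\nabla_\zeta-\tau(i\xi+\zeta)\big)\int E_\zeta\psi\,\dd y
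\]
is negligible too, and hence so is $\int E_\zeta f\,\dd y$. Taking $\zeta=x+i(\eta-\xi)$, we conclude that
\[
Tf(x,\eta):=\int e^{i\tau\eta\cdot y-\tau|y-x|^2/2}f(y)\,\dd y=O(e^{-c\tau})
\]
for real $(x,\eta)$ near $(0,\xi)$.

The point of $M$ and the vector $\xi$ were arbitrary. By compactness, this bound is uniform for $|\eta|=1$ and $x$ in a neighborhood of $M$. Outside that neighborhood, $|Tf|\le Ce^{-\tau\dist(x,M)^2/2}$. Integrating in $x$, we get
\[
(2\pi/\tau)^{n/2}\hat f(-\tau\eta)=\int Tf(x,\eta)\,\dd x=O(e^{-c\tau}),\qquad|\eta|=1 .
\]
Thus $\hat f$ decays exponentially, and $f$ is real analytic on $\R^n$. It has compact support, so $f=0$.
\end{proof}

\section{Application to attenuated transforms}

We close with the motivating case, also treated in \cite[section~4]{HS}. An attenuation $\sigma(x,\theta)$ produces a weight that has no zeros and solves the transport equation $\G w=-\sigma w$ on $\mathcal G$.

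\begin{corollary}
Let $(G,\lambda)$ be simple, and let $w$ be a smooth weight of this kind with $\sigma>0$. Then $I$ has a finite dimensional kernel. If $G$, $\lambda$ and $w$ are real analytic, then $I$ is injective, and \eqref{stab} holds for all triples sufficiently close to $(G,\lambda,w)$ in $C^3$.
\end{corollary}

\begin{proof}
Take $U=\mathcal G$. Each $U_{x,\xi}$ contains two vectors pointing in opposite directions. The function $\G w/w=-\sigma$ is negative at both, so it is not the restriction of a linear function. Hence the elliptic condition holds, and Theorems~\ref{thm1} and~\ref{thm2} apply.
\end{proof}

\end{document}
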